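\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{A short proof of the K\L R conjecture in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conlon, Gowers, Samotij, and Schacht proved a counting lemma for regular subgraphs of the random graph $G_{N,p}$. It gives the order of magnitude of the number of copies of any graph $H$, and an asymptotic formula when $H$ is strictly balanced. We give a short, elementary proof of the asymptotic formula for every $H$. The proof is an induction on edges which needs no multiple exposure, no containers, and no dense model theorem. It also yields the K\L R conjecture itself, in the counting form proposed by Gerke, Marciniszyn, and Steger.
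\end{abstract}

\section{Introduction}

Most applications of Szemer\'edi's regularity lemma~\cite{Sz78} rely on a counting lemma, which says that a system of dense regular pairs contains about as many copies of a fixed graph as a random system of the same densities. The regularity lemma has an analogue for sparse graphs, due to Kohayakawa and R\"odl (see~\cite{K97}). There, a bipartite graph between $U$ and $V$ is called \emph{$(\e,p)$-regular} if its edge densities satisfy
\[
|d(U',V') - d(U,V)| \le \e p
\]
whenever $U' \subseteq U$, $V' \subseteq V$, $|U'| \ge \e|U|$, and $|V'| \ge \e|V|$.

To formulate the matching counting problem, fix a graph $H$ on $\{1,\dots,k\}$. A member of $\G(H,n,m,p,\e)$ is a graph $G$ on disjoint sets $V_1,\dots,V_k$ of size $n$ which consists of one $(\e,p)$-regular bipartite graph with $m$ edges between $V_a$ and $V_b$ for each $ab \in E(H)$. A \emph{canonical copy} of $H$ is a tuple $x \in V_1 \times \dots \times V_k$ with $x_ax_b \in E(G)$ for all $ab \in E(H)$, and $G(H)$ denotes the number of such tuples. One would like $G(H)$ to be close to $(m/n^2)^{e(H)}n^{v(H)}$ once the density is well above $n^{-1/m_2(H)}$, where
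\[
m_2(H) = \max\left\{ \frac{e(J)-1}{v(J)-2} \colon J \subseteq H,\ v(J) \ge 3 \right\}
\]
and, by convention, $m_2(K_2) = 1/2$.

This is false in general, and $G(H)$ may even be zero (see~\cite{GS05}). Kohayakawa, \L uczak, and R\"odl~\cite{KLR97} conjectured that the graphs with $G(H) = 0$ are too rare to appear inside a random graph. Their conjecture, the K\L R conjecture, was proved with hypergraph containers by Balogh, Morris, and Samotij~\cite{BMS15} and by Saxton and Thomason~\cite{ST15}. Conlon, Gowers, Samotij, and Schacht~\cite[Theorem~1.6]{CGSS14} proved the following counting version for subgraphs of random graphs, with part~(ii) restricted to \emph{strictly balanced} $H$, those for which every proper subgraph has a smaller value of $m_2$. Our purpose is to give a simple proof of it.

\begin{theorem}\label{thm:main}
Given a graph $H$ and $\delta, d > 0$, there are $\e, \xi > 0$ such that for each $\eta > 0$ there is a $C > 0$ with the following property. If $p \ge CN^{-1/m_2(H)}$, then asymptotically almost surely (a.a.s.), for all $n \ge \eta N$ and $m \ge dpn^2$, every $G \in \G(H,n,m,p,\e)$ contained in $G_{N,p}$ satisfies
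\begin{enumerate}
\item[(i)] $G(H) \ge \xi\,(m/n^2)^{e(H)}\, n^{v(H)}$, and moreover
\item[(ii)] $G(H) = (1 \pm \delta)\,(m/n^2)^{e(H)}\, n^{v(H)}$.
\end{enumerate}
\end{theorem}

In~\cite{CGSS14} the two parts have unrelated proofs. Part~(i) uses the multiple exposure method of R\"odl and Ruci\'nski~\cite{RR95}, Schacht~\cite{S16}, and Samotij~\cite{Sj14}, while part~(ii) rests on the transference principle of Conlon and Gowers~\cite{CG16}. Part~(i), with a small $\xi$, also follows from~\cite{ST15} and from Nenadov's inductive proof of the K\L R conjecture~\cite{N21}. Strict balance was removed from part~(ii) by Allen, B\"ottcher, Lada, and Mergoni Cecchelli~\cite{ABLM26}, by means of a general transference principle.

The closest earlier work, and the simplest proof of the whole theorem that we know of, is a recent paper of Nenadov~\cite{N26}, which builds on~\cite{N21b}. He deduces the theorem from a dense model theorem for general hypergraphs. After a reduction to a partite hypergraph, the model is built one part at a time, by sampling, sorting, an energy increment argument, and random rounding. It is encoded by small fingerprints and compared with the random set through Janson's inequality and a union bound. The dense counting lemma is then applied to the model.

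We construct no model. Instead, we replace the sparse pairs by dense weights one at a time, and state the induction hypothesis for \emph{all dense weights simultaneously}. Call the \emph{deficit} of a pair of vertices the amount by which its number of extensions to a copy of $H$ falls short of the dense prediction. The hypothesis may be tested on the set of pairs with positive deficit, even though this set depends on the random graph, and it says at once that the average deficit over all pairs is tiny. We need the average over the edges of the random graph to be small too. For one fixed deficit function, this fails with probability at most $\exp(-Kpn^2)$, where $K$ is as large as we like. But in effect there are only $\exp(O(pn^2))$ deficit functions, since each can be estimated from a sample of density $p$. This gives part~(i) with $\xi = 1-\delta$, and part~(ii) follows by taking complements. Chernoff's inequality is the deepest result that we quote.

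Several ingredients are borrowed. Induction over partly dense and partly sparse systems, with the poor pairs fed back into the hypothesis, comes from~\cite{RR95,S16,CGSS14,N21}. In those papers the dense part is fixed in advance, which is why many rounds of exposure are needed. Lemma~\ref{lem:deletion} is an instance of the deletion method of~\cite{RR95}. Estimating extension counts from a sample, and controlling the variance by deletion, are steps we share with~\cite{N26}. The complementation argument is from~\cite[Section~3]{CGSS14}. Our contribution is the simultaneous induction, together with the inequality that makes it work, Lemma~\ref{lem:sampling}. The theorems of~\cite{ABLM26,N26} also cover many structures other than graphs, which we do not consider.

\subsection{The probabilistic counting lemma}

Because our failure probability is superexponentially small, we also obtain the following strengthening of the K\L R conjecture, proposed by Gerke, Marciniszyn, and Steger~\cite{GMS07}.

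\begin{theorem}\label{thm:GMS}
Given a graph $H$ and $\beta, \delta > 0$, there are $\e, C > 0$ such that if $m \ge Cn^{2-1/m_2(H)}$, then at most $\beta^m \binom{n^2}{m}^{e(H)}$ graphs $G \in \G(H,n,m,m/n^2,\e)$ on given sets $V_1,\dots,V_k$ satisfy
\[
G(H) < (1-\delta)(m/n^2)^{e(H)}n^{v(H)}.
\]
\end{theorem}

The case $H = K_3$ is in~\cite{GMS07}. The case $H = K_4$ is proved by Veeranonchai~\cite{V26}, who reports that $K_4$, $K_5$, and $K_6$ were treated in Nenadov's unpublished master's thesis. In~\cite{N26}, Nenadov also mentions an unpublished paper of his on the strong counting K\L R conjecture. We have not seen that paper, and we claim no priority over it.

\section{K\L R conjecture via sampling}\label{sec:lower}

This section contains the proof of part~(i) of Theorem~\ref{thm:main}. Fix $H$, and write $k = v(H)$ and $r = e(H)$. If no two edges of $H$ meet, then $G(H) = (m/n^2)^rn^k$ for every $G \in \G(H,n,m,p,\e)$, and both theorems are trivial. We therefore assume that two edges meet. Then $m_2(H) \ge 1$, so $p \ge Cn^{-1/m_2(H)}$ implies $pn \ge C$. We may also assume throughout that $\beta, \delta, d, \eta < 1$.

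Let $V_1,\dots,V_k$ be disjoint sets of size $n$, and number the edges of $H$ from $1$ to $r$. If the $j$th edge is $ab$, let $X_j$ be the set of all $n^2$ pairs between $V_a$ and $V_b$. Let $X = X_1 \cup \dots \cup X_r$. Each $x \in V_1 \times \dots \times V_k$ determines the set $H_x = \{x_ax_b \colon ab \in E(H)\}$, which has one element in each $X_j$. For real functions $u, w$ on $X$ and $e \in X$, put
\[
\mu(w) = \frac{1}{n^k}\sum_x \prod_{e' \in H_x} w(e'), \qquad
w^*(e) = \frac{1}{n^{k-2}} \sum_{x \colon e \in H_x}\ \prod_{e' \in H_x \setminus \{e\}} w(e'),
\]
and $\ip{u}{w}_j = n^{-2}\sum_{e \in X_j} u(e)w(e)$. Thus $\mu(w)$ counts canonical copies and $w^*$, which is a convolution in the sense of~\cite{CG16}, counts extensions. For every $j$,
\begin{equation}\label{eq:linear}
\mu(w) = \ip{w}{w^*}_j, \quad\text{and $w^*|_{X_j}$ does not depend on $w|_{X_j}$.}
\end{equation}

The \emph{cut norm} $\|u\|$ is the maximum of $n^{-2}|\sum_{e \in A \times B} u(e)|$ over all $ab \in E(H)$, $A \subseteq V_a$, and $B \subseteq V_b$. We need two standard facts about it. The first (compare~\cite{LS06}) is that
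\begin{equation}\label{eq:dense}
|\ip{u}{f^*}_j| \le \|u\| \quad\text{for every } f \colon X \to [0,1].
\end{equation}
Indeed, let $ab$ be the $j$th edge and fix all coordinates of $x$ except $x_a$ and $x_b$. What remains is the average of $u(x_ax_b)\phi(x_a)\psi(x_b)$ for some $[0,1]$-valued $\phi$ and $\psi$. This is linear in each of $\phi$ and $\psi$, so it is extremal when both are indicator functions.

The second fact is that, for $\e \le 1/2$,
\begin{equation}\label{eq:regular}
\|\one_G - m/n^2\| \le 4\e p \quad\text{for every } G \in \G(H,n,m,p,\e).
\end{equation}
Regularity gives the bound $\e p$ for rectangles $A \times B$ with $|A|, |B| \ge n/2$. Writing $\one_A = \one_{V_a} - \one_{V_a \setminus A}$ if $|A| < n/2$, and likewise for $B$, expresses any rectangle as a signed sum of at most four of these.

Let $\Gamma$ be the random subset of $X$ which contains each pair independently with probability $p$, and let $\gamma = p^{-1}\one_\Gamma$. We shall prove the following by induction on $j$, the number of sparse pairs.

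\begin{theorem}\label{thm:lower}
For every $0 \le j \le r$ and all $\delta, K > 0$, there are $\e, C > 0$ such that if $p \ge Cn^{-1/m_2(H)}$, then the following holds with probability at least $1 - \exp(-Kpn^2)$. Whenever $f \colon X \to [0,1]$ and $g \colon X \to [0,\infty)$ satisfy
\[
\|f-g\| \le \e, \qquad g \le \gamma \text{ on } X_1 \cup \dots \cup X_j, \qquad g = f \text{ on } X_{j+1} \cup \dots \cup X_r,
\]
we have $\mu(g) \ge \mu(f) - \delta$.
\end{theorem}

Let us first see how this gives part~(i). Any disjoint sets $V_1,\dots,V_k$ of $n$ vertices of $G_{N,p}$ define a set $X$ as above, and we then take $\Gamma = X \cap E(G_{N,p})$.

\begin{proposition}\label{prop:lower}
For every $\delta > 0$ there is an $\e > 0$ such that for each $\eta > 0$ there is a $C > 0$ with the following property. If $p \ge CN^{-1/m_2(H)}$, then a.a.s., for all disjoint $V_1,\dots,V_k \subseteq V(G_{N,p})$ of a common size $n \ge \eta N$, we have $\mu(g) \ge \mu(f) - \delta$ whenever $0 \le f \le 1$, $0 \le g \le \gamma$, and $\|f-g\| \le \e$.
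\end{proposition}

\begin{proof}
We have $p \ge C\eta\, n^{-1/m_2(H)}$ and $pN \ge C$. For large $C$, we may therefore apply Theorem~\ref{thm:lower}, with $j = r$ and $K = 1$, to each choice of the sets. The total failure probability is at most $(k+1)^N\exp(-\eta^2pN^2) \le \exp(-\eta^2pN^2/2)$.
\end{proof}

\begin{proof}[Proof of part~(i) of Theorem~\ref{thm:main}]
Given $G$ as in the theorem, let $g = (dn^2/m)\one_G$. Since $dn^2/m \le 1/p$, the definitions and~\eqref{eq:regular} give
\begin{equation}\label{eq:g}
0 \le g \le \gamma, \qquad \|g - d\| \le 4\e, \qquad \mu(g) = d^r \cdot \frac{G(H)}{(m/n^2)^rn^k}.
\end{equation}
Apply Proposition~\ref{prop:lower} with $\delta d^r$ in place of $\delta$, taking $f$ to be the constant $d$. If $\e$ is small in terms of $H$, $\delta$, and $d$, we get $\mu(g) \ge (1-\delta)d^r$. This is part~(i) with $\xi = 1-\delta$.
\end{proof}

The induction uses two lemmas, both involving a weighted count of overlapping copies of $H$. For $F \subseteq X$, let $\nu_F$ equal $1/p$ on $F$ and $1$ elsewhere. Write $s(x,y) = |H_x \cap H_y|$ and
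\[
\Delta(F) = n^{2-2k} \sum_{x,y \colon s(x,y) \ge 2} p^{1-s(x,y)} \prod_{e \in H_x \cup H_y} \nu_F(e).
\]
The first lemma says that a deficit which is tiny on average over $X_j$ is still small on average over a subgraph of $\Gamma$. It holds for all $n$ and all $0 < p \le 1$.

\begin{lemma}\label{lem:sampling}
Let $1 \le j \le r$, $K > 0$, and $L \ge 3$. With probability at least $1 - \exp(-Kpn^2)$, the following holds for all $F \subseteq \Gamma$ and all $f, g$ with $0 \le f \le 1$ and $0 \le g \le \nu_F$. If $g \le \gamma$ on $X_j$ and $\ip{g}{1}_j \le 2$, then the deficit $h = \max\{f^* - g^*, 0\}$ satisfies
\[
\ip{g}{h}_j \le \frac{6r+K}{\log L} + L\Bigl(\ip{1}{h}_j + 4\sqrt{\Delta(F)}\Bigr).
\]
\end{lemma}

The second lemma is where the exponent $1/m_2(H)$ comes from.

\begin{lemma}\label{lem:deletion}
For all $\e, \sigma, K > 0$ there is a $C > 0$ such that if $p \ge Cn^{-1/m_2(H)}$, then with probability at least $1 - \exp(-Kpn^2)$ some $F \subseteq \Gamma$ satisfies $|\Gamma \setminus F| \le \e pn^2$ and $\Delta(F) \le \sigma$.
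\end{lemma}

\subsection{Deducing Theorem~\ref{thm:lower} from Lemmas~\ref{lem:sampling} and~\ref{lem:deletion}}

If $j = 0$, then $g = f$ and there is nothing to prove. Let $j \ge 1$, and set
\[
K' = K+1, \qquad L = \exp\bigl(4(6r+K')/\delta\bigr), \qquad \delta' = \delta/(4L).
\]
Let $\e'$ be given by the induction hypothesis for $j-1$, $\delta'$, and $K'$, and let $\e = \frac12\min\{\e', \delta/4\}$. Take $C \ge 2$ large enough for this hypothesis and for Lemma~\ref{lem:deletion} with $\e$, $\sigma = (\delta'/4)^2$, and $K'$. Except with probability at most $3\exp(-K'pn^2) \le \exp(-Kpn^2)$, both of their conclusions hold, as does that of Lemma~\ref{lem:sampling} with $j$, $K'$, and $L$. Fix such a $\Gamma$, and let $F$ be given by Lemma~\ref{lem:deletion}.

Let $f$ and $g$ be as in the theorem. Change $g$ to zero on the pairs of $\Gamma \setminus F$ that lie in $X_1 \cup \dots \cup X_j$. This does not increase $\mu(g)$, so it suffices to treat the new $g$. It satisfies $g \le \nu_F$ and $\|f-g\| \le 2\e$, and hence $\ip{g}{1}_j \le 2$. With $h = \max\{f^*-g^*,0\}$, we get from~\eqref{eq:linear} and~\eqref{eq:dense} that
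\[
\mu(f) - \mu(g) = \ip{f-g}{f^*}_j + \ip{g}{f^*-g^*}_j \le 2\e + \ip{g}{h}_j.
\]

Now form $f'$ and $g'$ from $f$ and $g$ by overwriting both, on $X_j$, with the indicator function of $\{e \in X_j \colon h(e) > 0\}$. Then $g' = f'$ on $X_j \cup \dots \cup X_r$ and $\|f'-g'\| \le \e'$. By~\eqref{eq:linear} and the induction hypothesis,
\[
\ip{1}{h}_j = \mu(f') - \mu(g') \le \delta'.
\]
Lemma~\ref{lem:sampling} gives $\ip{g}{h}_j \le \delta/4 + L(\delta'+\delta') = 3\delta/4$. Therefore $\mu(f) - \mu(g) \le \delta$. \qed

\subsection{Proof of Lemma~\ref{lem:sampling}}

All inner products in this proof are over $X_j$. Let $\tau(t) = \min\{\max\{t,0\},1\}$. For $S, T \subseteq X \setminus X_j$, define functions on $X_j$ by
\[
D_{S,T} = (p^{-1}\one_S)^* - (p^{-1}\one_T)^* \qquad\text{and}\qquad h_{S,T} = \tau(D_{S,T}).
\]
These functions do not depend on $\Gamma$.

\medskip\noindent\textbf{The event.} For $u \colon X_j \to [0,1]$, let
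\[
\Phi(u) = \exp\Bigl(pn^2\bigl(\ip{\gamma}{u}\log L - L\ip{1}{u}\bigr)\Bigr) = \prod_{e \in X_j} L^{u(e)\one_\Gamma(e)}\exp\bigl(-Lpu(e)\bigr).
\]
For fixed $u$ we have $\EE\,\Phi(u) \le 1$, because $1 + p(L^t - 1) \le 1 + Lpt \le \exp(Lpt)$ for $t \in [0,1]$. Consider
\[
Z = \sum_{S,T \subseteq X \setminus X_j} p^{|(S \cup T) \setminus \Gamma|}\, \Phi(h_{S,T}).
\]
In each term, the first factor depends only on $\Gamma \setminus X_j$ and has mean at most $(2p)^{|S \cup T|}$, while the second depends only on $\Gamma \cap X_j$. Hence
\[
\EE Z \le \sum_{S,T} (2p)^{|S \cup T|} = (1+6p)^{|X \setminus X_j|} \le \exp(6rpn^2).
\]
By Markov's inequality, $Z \le \exp((6r+K)pn^2)$ with probability at least $1 - \exp(-Kpn^2)$. Fix a $\Gamma$ for which this holds, and let $F$, $f$, and $g$ be as in the lemma.

\medskip\noindent\textbf{The sample.} Put each $e \in X \setminus X_j$ into $S$ with probability $pf(e)$ and into $T$ with probability $pg(e)$, making all choices independently. From now on, expectations refer to these choices. Let $\bar h = \EE\, h_{S,T}$. Since $f, g \le 1$ outside $\Gamma$, each outcome $(S,T)$ has probability at most $p^{|(S \cup T) \setminus \Gamma|}$. As $\Phi$ is convex, it follows that $\Phi(\bar h) \le \EE\,\Phi(h_{S,T}) \le Z$. Taking logarithms and using $\log L \ge 1$, we obtain
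\begin{equation}\label{eq:jensen}
\ip{g}{\bar h} \le \ip{\gamma}{\bar h} \le \frac{6r+K}{\log L} + L\ip{1}{\bar h}.
\end{equation}

\medskip\noindent\textbf{The sampling error.} It remains to replace $\bar h$ by $h$. On $X_j$ we have $\EE D_{S,T} = f^* - g^* \le 1$, so $h = \tau(\EE D_{S,T})$. Since $\tau$ is $1$-Lipschitz, $|h - \bar h| \le \sqrt{v}$, where $v(e)$ is the variance of $D_{S,T}(e)$.

Expand the variance of $(p^{-1}\one_T)^*(e)$ as $n^{4-2k}$ times a sum of covariances, one for each $(x,y)$ with $e \in H_x \cap H_y$. If $s(x,y) = 1$, the two products are independent. Otherwise their covariance is at most the mean of their product, which is
\[
p^{1-s(x,y)} \prod_{e' \in (H_x \cup H_y) \setminus \{e\}} g(e').
\]
The same holds for $S$ and $f$. Now use $f, g \le \nu_F$, multiply by $\nu_F(e)/n^2$, and sum over $e \in X_j$. Each $(x,y)$ arises from at most one $e$, so $\ip{\nu_F}{v} \le 2\Delta(F)$. Both $w = g$ and $w = 1$ satisfy $w \le \nu_F$ and $\ip{w}{1} \le 2$, and for both of them the Cauchy--Schwarz inequality gives
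\[
\ip{w}{|h - \bar h|} \le \sqrt{\ip{w}{1}\ip{w}{v}} \le 2\sqrt{\Delta(F)}.
\]
Together with~\eqref{eq:jensen}, this proves the lemma. \qed

\medskip
The variable $Z$ takes the place of the union bound over fingerprints in container arguments~\cite{BMS15,ST15}. This way of combining an exponential moment with convexity is familiar from PAC-Bayesian bounds in learning theory~\cite{M99}.

\subsection{Proof of Lemma~\ref{lem:deletion}}

Assume that $C \ge 1$. For $U \subseteq V(H)$, at most $n^{2k-|U|}$ pairs $(x,y)$ agree in exactly the coordinates in $U$, and for these $s(x,y)$ equals $s = e(H[U])$. If $s \ge 2$, then $|U| - 2 \ge (s-1)/m_2(H)$, so $n^{2-|U|}p^{1-s} \le C^{1-s} \le 1/C$. The variables $\nu_\Gamma(e)$ are independent with mean at most $2$, and therefore
\[
\EE\,\Delta(\Gamma) \le 2^k4^r/C.
\]

We finish with the argument of R\"odl and Ruci\'nski~\cite{RR95}. Substituting $\nu_F = 1 + (1/p - 1)\one_F$ and expanding, we may write $\Delta(F) = \sum_{A \subseteq F} c_A$, where the weights $c_A \ge 0$ do not depend on $F$ and vanish for $|A| > 2r$. Let $t = \lceil \e pn^2/(2r) \rceil$, and let $Y$ be the sum of $c_{A_1} \cdots c_{A_t}$ over all sequences of pairwise disjoint, possibly empty, subsets $A_1,\dots,A_t$ of $\Gamma$. Disjoint sets lie in $\Gamma$ independently, so $\EE Y \le (\EE\,\Delta(\Gamma))^t$.

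Suppose that no suitable $F$ exists. For $i \le t$, any sets $A_1,\dots,A_{i-1}$ of positive weight cover at most $2r(t-1) \le \e pn^2$ pairs. The choices for $A_i$ thus have total weight $\Delta(\Gamma \setminus (A_1 \cup \dots \cup A_{i-1})) > \sigma$, and so $Y > \sigma^t$. By Markov's inequality, this has probability at most $(2^k4^r/(C\sigma))^t$, which is at most $\exp(-Kpn^2)$ once $C \ge 2^k4^r\sigma^{-1}\exp(2rK/\e)$. \qed

\section{Exact counting via complementation}

As in~\cite{CGSS14}, an upper bound for a subgraph follows from lower bounds for the copies that use its complement. For this we need to know that the random graph itself behaves as expected on all large sets.

\begin{lemma}\label{lem:host}
For all $0 < \alpha, \eta < 1$ there is a $C > 0$ such that if $p \ge CN^{-1/m_2(H)}$, then a.a.s.\ all disjoint $V_1,\dots,V_k \subseteq V(G_{N,p})$ of a common size $n \ge \eta N$ satisfy $\|\gamma - 1\| \le \alpha$ and $\mu(\gamma) \le 1+\alpha$.
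\end{lemma}

\begin{proof}
By Chernoff's inequality~\cite[Theorem~2.1]{JLR00}, a binomial variable with mean at most $pn^2$ differs from its mean by more than $\alpha pn^2$ with probability at most $2\exp(-\alpha^2pn^2/3)$. Since $pn^2 \ge C\eta^2N$, the first assertion follows from a union bound over $n$ and the $3^N$ pairs of disjoint vertex sets.

For the second, let $\theta = \alpha\eta^k/3$ and $\ell = \lfloor \theta N/(3k^2) \rfloor$. An \emph{embedding} is a $k$-tuple $x$ of distinct vertices with $x_ax_b \in E(G_{N,p})$ for all $ab \in E(H)$. For large $C$, the following hold a.a.s.
\begin{enumerate}
\item[(a)] There are at most $(1+\theta)p^rN^k$ embeddings.
\item[(b)] Every product of $k$ disjoint sets of size $\ell$ contains at least $(1-\theta)p^r\ell^k$ embeddings.
\end{enumerate}
Indeed, the number of embeddings has mean at most $p^rN^k$ and variance $O(\sum_J N^{2k-v(J)}p^{2r-e(J)})$, where $J$ runs over the subgraphs of $H$ with at least one edge. Each such $J$ has $N^{v(J)}p^{e(J)} \ge pN^2 \ge N$, so Chebyshev's inequality gives~(a). For~(b), apply Proposition~\ref{prop:lower} with $f = 1$ and $g = \gamma$, and with $\theta$ and $\theta/(4k^2)$ in place of $\delta$ and $\eta$. The required bound on $\|\gamma-1\|$ is the first assertion with smaller parameters.

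Given $V_1,\dots,V_k$, cut each of these sets, and the set of all other vertices, into blocks of size $\ell$, leaving out fewer than $(k+1)\ell$ vertices. At most $3k^2\ell N^{k-1} \le \theta N^k$ of the $N^k$ tuples use a vertex that was left out or have two coordinates in one block. The other tuples are partitioned into products of $k$ distinct blocks, each contained in or disjoint from $V_1 \times \dots \times V_k$. By~(b), the number of embeddings outside $V_1 \times \dots \times V_k$ is at least
\[
(1-\theta)p^r(N^k - n^k - \theta N^k) \ge p^r(N^k - n^k - 2\theta N^k).
\]
By~(a), the number inside is at most $p^r(n^k + 3\theta N^k) \le (1+\alpha)p^rn^k$.
\end{proof}

\begin{proof}[Proof of part~(ii) of Theorem~\ref{thm:main}]
Let $\alpha = \delta d^r/2^r$. Let $\e_0 \le 1$ be given by Proposition~\ref{prop:lower} with $\alpha$ in place of $\delta$, and let $\e = \e_0/5$. Note that $\e$ does not depend on $\eta$. For large $C$, a.a.s.\ the conclusion of the proposition holds, as does that of Lemma~\ref{lem:host} with $\min\{\alpha,\e\}$ in place of $\alpha$.

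Given $G$, let $g$ be as in~\eqref{eq:g}. Then $0 \le \gamma - g \le \gamma$ and $\|(\gamma - g) - (1-d)\| \le 5\e = \e_0$. For $I \subseteq [r]$, let $g_I$ equal $g$ on $X_i$ for $i \in I$ and $\gamma - g$ on $X_i$ for $i \notin I$. Comparing $g_I$ with the function that takes the corresponding values $d$ and $1-d$, we get
\[
\mu(g_I) \ge d^{|I|}(1-d)^{r-|I|} - \alpha.
\]
Expanding the product that defines $\mu(\gamma)$ shows that $\sum_I \mu(g_I) = \mu(\gamma) \le 1+\alpha$. Since $g_{[r]} = g$,
\[
d^r - \alpha \le \mu(g) \le (1+\alpha) - (1-d^r) + (2^r-1)\alpha = d^r + 2^r\alpha.
\]
Thus $\mu(g) = (1 \pm \delta)d^r$, which by~\eqref{eq:g} is the required estimate.
\end{proof}

\section{Applications}

\subsection{The probabilistic counting lemma}

\begin{proof}[Proof of Theorem~\ref{thm:GMS}]
We may assume that $m \le n^2$. Let $\e_0 \le 1$ and $C \ge 1$ be given by Theorem~\ref{thm:lower} for $j = r$, $\delta$, and $K = r + \log(1/\beta)$. Set $\e = \e_0/4$ and $p = m/n^2$. Let $\mathcal{B}$ be the family of graphs to be counted. If $\Gamma \in \mathcal{B}$, then $\|\gamma - 1\| \le \e_0$ by~\eqref{eq:regular}, while $\mu(\gamma) < 1-\delta$. Hence $\Pr(\Gamma \in \mathcal{B}) \le \exp(-Km)$.

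On the other hand, $m$ is the most likely value of each $|\Gamma \cap X_i|$. As $m \ge n$, all $r$ of these equal $m$ with probability at least $(n^2+1)^{-r} \ge \exp(-rm)$. Conditioned on this, $\Gamma$ is uniformly distributed over $\binom{n^2}{m}^r$ graphs. It follows that
\[
|\mathcal{B}| \le \exp(rm - Km)\binom{n^2}{m}^r = \beta^m\binom{n^2}{m}^r. \qedhere
\]
\end{proof}

\subsection{Pairs of different densities}

The applications in~\cite{CGSS14} use a version of Theorem~\ref{thm:main} in which the pair $(V_a,V_b)$ has its own number $m_{ab} \ge dpn^2$ of edges, and $(m/n^2)^{e(H)}$ is replaced by $\prod_{ab \in E(H)} (m_{ab}/n^2)$. This needs no further argument here. If we set $g = (dn^2/m_{ab})\one_G$ between $V_a$ and $V_b$, then~\eqref{eq:g} holds with the same replacement, and~\eqref{eq:g} is all that we used about $G$.

\section{Concluding remarks}

\subsection{The probability of failure}

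The proof of Proposition~\ref{prop:lower} shows that part~(i) of Theorem~\ref{thm:main}, with $\xi = 1-\delta$, fails with probability at most $\exp(-\eta^2pN^2/2)$. Every event used for part~(ii) also fails with probability $\exp(-\Omega(pN^2))$, except for~(a) in the proof of Lemma~\ref{lem:host}. That event concerns only the total number of copies of $H$ in $G_{N,p}$. Any upper tail estimate for this number, such as that of~\cite{JOR04}, may be used there in place of Chebyshev's inequality.

\subsection{The constants}

The constants were chosen to keep the argument short. Each step of the induction replaces $\delta$ by a quantity exponentially small in $K/\delta$, so our bound for $1/\e$ is a tower of exponentials of height about $e(H)$. We have not tried to improve this.

\end{document}
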